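\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}

\title{Dispersion models on a circle: an exact criterion for universality, and asymptotic universality at finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masses fall one after the other at independent uniform points of a circle, and each spreads until it has covered an amount of free space equal to its weight. Marckert and Varin proved that the covered set has the same law for all spreading policies that are local and invariant under rotation. We replace these two hypotheses by a necessary and sufficient condition. The joint law of the configuration and its merger history is universal at all times if and only if the conditional mean speed of growth to the right does not depend on where the growing component sits among the others. It may depend arbitrarily on their lengths, their cyclic order and their spacings. For deterministic Lipschitz policies, the law of the covered set alone yields the same classification.

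The second part concerns parking rules under which a car may look, and jump, a bounded distance beyond the block in which it arrives. Exact universality fails in this class. We prove that, for every such rule, the empirical measure of the free places has the same Brownian limit in the critical window as in classical parking. Under a mild non-degeneracy condition, the same holds for the largest blocks.
\end{abstract}

\section{Introduction}

A dispersion model describes matter that lands at random on a medium and then spreads into the space still available. Two pictures are useful.\\
-- Drops fall on a porous ring. Each one wets a new region whose length is its mass, and wet regions merge when they meet.\\
-- Cars enter a circular car park. A driver whose chosen place is taken looks for another one near the ends of the block of parked cars.

Marckert \& Varin \cite{MV} showed that the law of the occupied set does not depend on the way the matter spreads, provided that:\\
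$(a)$ the growing connected component (CC) uses no information about what lies outside it,\\
$(b)$ its behaviour is invariant under rotation,\\
$(c)$ it grows from its two ends, without skipping any free space.

A driver who glances two places ahead already violates $(a)$, and one who leaves a place empty violates $(c)$. This raises two questions. Exactly which policies produce the universal law? When a policy does not, is the difference still visible at large scale? We answer the first for continuous growth, and the second for parking rules of finite range.

\subsection{Content and organisation}

Section \ref{sec:def} defines dispersion processes without assuming $(a)$ or $(b)$, and Section \ref{sec:ex} lists examples. The exact results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.
\begin{itemize}
\item Theorem \ref{theo:crit} is a necessary and sufficient condition for universality. It contains the main theorem of \cite{MV}, and extends its conclusions to policies that are not local or not invariant under rotation.
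\item Theorem \ref{theo:feed} classifies the deterministic Lipschitz policies for which the occupied set alone has the universal law. In particular, such a policy with a short horizon can make no use of what it sees (Corollary \ref{cor:sight}).
\end{itemize}
Section \ref{sec:disc} introduces parking rules of finite range, which may violate both $(a)$ and $(c)$.
\begin{itemize}
\item Theorem \ref{theo:range} states that their free places all have the same scaling limit. The rule need not be close to a local one.
\end{itemize}
Section \ref{sec:asy} proves this theorem, and can be read independently of Section \ref{sec:proofs}.

\subsection{General dispersion processes: formal definitions}\label{sec:def}

Let $\cC=\R/\Z$, and fix masses $m_0,\dots,m_{k-1}\ge0$ with sum less than $1$.

\begin{defi}
A \emph{dispersion process} is a random sequence $(u_i,\beta_i)_{0\le i<k}$ such that $u_i$ is uniform on $\cC$ and independent of $(u_j,\beta_j)_{j<i}$, and $\beta_i:[0,m_i]\to\R$ is non-decreasing and $1$-Lipschitz, with $\beta_i(0)=0$.
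\end{defi}

An \emph{instant} is a pair $t=(i,s)$ with $0\le s\le m_i$, and instants are ordered lexicographically. Set $O^{(0)}=\emptyset$. The occupied set $O_t$ is the closed set obtained by adding to $O^{(i)}$ the point $u_i$, the first $\beta_i(s)$ units of free space on its right, and the first $s-\beta_i(s)$ units on its left. Then $O^{(i+1)}=O_{(i,m_i)}$. The CC $I_t$ of $O_t$ that contains $u_i$ is called \emph{active}. Its \emph{right speed} is
\[v_t=\limsup_{n\to\infty}\, n\big(\beta_i(s)-\beta_i(s-1/n)\big)\in[0,1],\qquad s>0.\]

\noindent\textbf{Labels and positions.} Let $\Pi_t$ be the partition of $\{0,\dots,i\}$ that groups the labels whose arrival points lie in the same CC of $O_t$. The CC of a class $J$ has length $w_J=\sum_{j\in J}m_j$, where $m_i$ is replaced by $s$. The \emph{genealogy} is $\Gamma_t=(\Pi_{t'})_{t'\le t}$.

Let $A_t\in\cC^{\Pi_t}$ be the vector of left endpoints of the CC. It belongs to the set $\cA_t$ of positions for which arcs of lengths $(w_J)$ are disjoint. Write $R_t=1-\sum_Jw_J$. If there are $b$ classes, then $\cA_t$ has volume $R_t^{b-1}$, since each of the $(b-1)!$ cyclic orders contributes $R_t^{b-1}/(b-1)!$.

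\medskip\noindent\textbf{The necklace.} Cut the active CC out of the circle, glue together the two free arcs that surrounded it, and forget the gluing point and the origin. What remains is the \emph{necklace} $\cN_t$. Formally, it consists of the cyclic order of the inactive classes and of the amount of free space between each inactive CC and the next inactive one. It is empty when $b=1$.

\subsection{List of examples}\label{sec:ex}

\noindent\textbf{Right diffusion at constant speed (RDCS).} This is the reference process, $\beta_i(s)=s$. By \cite[Theorem 1.8]{MV}, for every partition $\pi$ and on the corresponding set of positions,
\begin{equation}\label{eq:dens}
\P(\Pi_t=\pi,\ A_t\in da)=\prod_{J\in\pi}w_J^{|J|-1}\,da .
\end{equation}

\noindent\textbf{Valid models.} These are the models of \cite{MV}. We use hypotheses $(a)$ and $(b)$ in the following precise form. There are independent seeds $\xi_i$, independent of the arrival points, such that $\beta_i$ is a function of $\xi_i$ and of $O^{(i)}-u_i$. Moreover, $\beta_i|_{[0,s]}$ is unchanged if the CC of $O^{(i)}$ disjoint from $I_{(i,s)}$ are replaced by other arcs disjoint from $I_{(i,s)}$.

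\medskip\noindent\textbf{Feedback policies.} A \emph{feedback policy} is a function $p(O,I)\in[0,1]$, where $O$ is a finite union of disjoint closed arcs and $I$ is one of them. For each number of arcs, $p$ is required to be Lipschitz in their endpoints. For any masses, solving $\beta_i'(s)=p(O_t,I_t)$ between collisions defines a unique process. Here are three choices, none of which is valid:\\
-- $p_1$ is the largest free distance in the necklace (and $1$ if the necklace is empty),\\
-- $p_2$ is the length of the free arc on the right of $I$,\\
-- $p_3=\sin^2(\pi x)$, where $x$ is the left endpoint of $I$.

\medskip\noindent\textbf{A process that uses the origin.} Take two positive masses, and spread both to the right, with one exception. If $u_1=u_0+xm_0$ with $x\in[0,1]$, and $x+u_0 \bmod 1$ lies in $[0,1/2)$, spread the second mass to the left.

\subsection{Main universality results}\label{sec:main}

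\begin{theo}\label{theo:crit}
For an arbitrary dispersion process, the following are equivalent.
\begin{itemize}
\item[\rm(U)] At every instant $t$, the pair $(\Gamma_t,A_t)$ has the same law as under the RDCS.
\item[\rm(M)] For every $i$ and almost every $s\in[0,m_i]$, at the instant $t=(i,s)$,
\[\E[v_t\mid\Gamma_t,A_t]=\E[v_t\mid\Gamma_t,\cN_t]\qquad\text{a.s.}\]
\end{itemize}
When they hold, $A_t$ is uniform on $\cA_t$ conditionally on $\Gamma_t$, and $(\Pi_t)$ is the following Markov process. A new label joins the class $J$ with probability $w_J$, and otherwise forms a singleton. During dispersion, the active class absorbs each other class at rate $1/R_t$.
\end{theo}

\begin{pro}\label{pro:valid}
Every valid model satisfies {\rm(M)}.
\end{pro}

The conclusions of \cite[Theorems 1.5 and 1.11]{MV} involve only the law of $(\Gamma_t,A_t)$, and they hold for the RDCS. They therefore hold under (M). Explicitly, let $R=1-\sum m_i$ and let $\mathbf N_k$ be the number of CC of $O^{(k)}$. Then:\\
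-- the law of $O^{(k)}$ depends neither on the policy nor on the order of the masses,\\
-- $\mathbf N_k-1$ has the ${\sf Binomial}(k-1,R)$ distribution,\\
-- given $\mathbf N_k$, the free lengths, read cyclically from a uniformly chosen one, form $R$ times a ${\sf Dirichlet}(1,\dots,1)$ vector,\\
-- the Markov chain $(\mathbf N_j)$ and the process of the multisets of occupied lengths have universal laws.

Condition (M) holds whenever $v_t$ is a measurable function of $(t,\Gamma_t,\cN_t)$, and in particular for $p_1$. It also holds for the last example of Section \ref{sec:ex}, since there the direction is independent of $u_0$ given the genealogy.

The necessity part of Theorem \ref{theo:crit} uses the genealogy. For feedback policies, the occupied set is enough.

\begin{theo}\label{theo:feed}
For a feedback policy $p$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $k$ and all masses, $O^{(k)}$ has the same law as under the RDCS.
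\item[(ii)] $p(O,I)$ depends only on the length $|I|$ and on the necklace, in which each inactive CC is now marked by its length.
\end{itemize}
\end{theo}

Thus $p_2$ and $p_3$ are not universal. Note that, in this class, invariance under rotation is a consequence of universality.

\begin{cor}\label{cor:sight}
Suppose that $p$ satisfies (i), and depends only on $I$ and on the part of $O$ within distance $\rho$ of $I$. Then, for $|I|<1-4\rho$, $p(O,I)$ is a function of $|I|$ alone.
\end{cor}
\begin{proof}
Erase the part of $O$ at distance more than $\rho$ from $I$. The necklace is then empty or has a free distance greater than $2\rho$. In the second case, move the active CC to the middle of that free stretch, and erase again. None of these operations changes $p$, and the final necklace is empty.
\end{proof}

\subsection{Related works}

The closest work is \cite{MV}. The conservation of uniform spacings during growth, on which Section \ref{sec:proofs} is built, is its central idea. What we add is the exact condition for this conservation. It comes from a map that makes the active CC hop over its neighbour, and one full turn of this map is a rotation, irrational at almost all times. Replacing a speed by its conditional mean is a first-order instance of Gy\"ongy's Markovian projection \cite{Gy}.

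On the discrete side, independence of the policy goes back to Konheim \& Weiss \cite{KW}. It was developed for local rules by Varin \cite{Va} and by Nadeau \cite{Na}. Nadeau also gives a weaker sufficient condition for the number of parking functions to be universal, and examples in which this number changes when locality or shift invariance is dropped. Rahat, Riad \& Hasan \cite{RRH} use the conservation of a uniform cyclic order for the nearest-place rule.

The critical window of classical parking was described by Chassaing \& Louchard \cite{CL}, in terms of the additive coalescent \cite{AP,Be}; see also \cite{BeMi,BrMa}. In \cite{MV,Va}, these limits pass to other rules through exact identities in law. We do not know of an earlier limit theorem of this kind for the finite-range rules of Section \ref{sec:disc}, where those identities fail. Our proof borrows the form of Spitzer's identity \cite{Sp}, and a multiscale argument of Angel, Balka \& Peres \cite{ABP} on monotone restrictions of random walks.

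\subsection{Proofs of Theorem \ref{theo:crit}, Proposition \ref{pro:valid} and Theorem \ref{theo:feed}}\label{sec:proofs}

Conditional mean speeds are taken under $ds\otimes\P$, so that they are jointly measurable in time and in the conditioning variables.

\paragraph{(A) One interval between two walls.}
Let $0<s_0\le g$. Let $X_0$ be uniform on $(0,g)$. Let $\beta$ be a random non-decreasing $1$-Lipschitz function on $[0,s_0]$, with $\beta(0)=0$ and speed $v$, which may depend on $X_0$. Set $X_s=X_0-s+\beta(s)$. Let $T$ be the first time at which $X_s=0$ (a \emph{left exit}) or $X_s=g-s$ (a \emph{right exit}), with $T=\infty$ if there is none.

\begin{lem}\label{lem:walls}
The following are equivalent.
\begin{itemize}
\item[(1)] For all $s<s_0$, $\P(X_s\in dx,\,T>s)=dx/g$ on $(0,g-s)$.
\item[(2)] There is a Borel function $q:[0,s_0]\to[0,1]$ such that $\E[v_s\mid X_s,\,T>s]=q(s)$ for almost every $s$.
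\end{itemize}
In this case (1) also holds at $s_0$, and right and left exits occur at time $s$ with respective densities $q(s)/g$ and $(1-q(s))/g$.
\end{lem}
\begin{proof}
Assume (2). Put $B(s)=\int_0^sq$ and $Y_s=X_s+s-B(s)$. For $f\in C^1$,
\[\E f(Y_{s\wedge T})-\E f(X_0)=\int_0^s\E\big[f'(Y_z)(v_z-q(z));\,T>z\big]\,dz=0 .\]
So $Y_{s\wedge T}$ is uniform on $(0,g)$. Let $s\le s_0$ with $s<g$. After a left exit, $Y_{s\wedge T}=T-B(T)\le s-B(s)$. After a right exit, $Y_{s\wedge T}=g-B(T)\ge g-B(s)$. If $T>s$, it lies strictly between these two bounds. This gives (1), and the exit probabilities $(s-B(s))/g$ and $B(s)/g$. The case $s=g$ follows by taking a limit.

Assume (1). Let $s_1<s_0$ and $f\in C_c^1(0,g-s_1)$. Then $\E f(X_{s\wedge T})$ is constant on $[0,s_1]$, so $\E[f'(X_s)(1-v_s);\,T>s]=0$ for almost every $s\le s_1$. Use rational $s_1$ and countable dense families of $f$. For almost every $s$, the function $x\mapsto\E[v_s\mid X_s=x,\,T>s]$ then has zero weak derivative on $(0,g-s)$, which is (2).
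\end{proof}

The same computation applies on $\cC$ with no walls: $X_s$ stays uniform if and only if $\E[v_s\mid X_s]$ is deterministic for almost every $s$. This handles the case of a single CC everywhere below.

\paragraph{(B) Coordinates between two collisions.}
Collisions divide the dispersion of a mass into finitely many \emph{epochs}. Fix a mass $m_i>0$ and the rank of an epoch. Condition on its existence and on the genealogy $\gamma$ at its starting time $\tau$. Let $T$ be the time of the next collision. We abbreviate $(i,s)$ to $s$. During the epoch there are $b\ge2$ CC, and the active one has length $w(s)=w(\tau)+s-\tau$.

The \emph{environment} is $\eta=(y,K)$, where $y$ lists the left endpoints of the inactive CC, and $K$ is the first inactive class on the right of the active one. It is constant during the epoch. Let $\cY_s$ be the set of environments in which the distance from the preceding inactive CC to $K$ exceeds $w(s)$. It carries Lebesgue measure in $y$ and counting measure in $K$. Let $X_s$ be the length of the free arc on the left of the active CC. The change of variables $A_s\mapsto(\eta,X_s)$ preserves measure.

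Define the \emph{hop} $\sigma_s:\cY_s\to\cY_s$ as follows: move the CC $K$ to the left by $w(s)$, and replace $K$ by the next inactive class. This is a measure-preserving bijection, and it preserves the necklace. Its iterate $\sigma_s^{b-1}$ moves each inactive CC once, and is therefore the rotation by $-w(s)$.

Put $c=R_\tau^{1-b}$. Say that the epoch \emph{starts uniformly} if, given $\gamma$, $A_\tau$ has constant density $c$ on $\cA_\tau$. Let $g(\eta)$ be the total length at time $\tau$ of the two free arcs adjacent to the active CC. After a uniform start, $\eta$ has density $c\,g(\eta)$, and $X_\tau$ is uniform on $(0,g(\eta))$ given $\eta$.

We apply Lemma \ref{lem:walls} given $(\gamma,\eta)$, with time starting at $\tau$. The epoch starts uniformly and satisfies (1) if and only if
\begin{equation}\label{eq:bulk}
\P(A_s\in da,\ T>s\mid\gamma)=c\,da\quad\text{on }\cA_s,\qquad \tau\le s<m_i .
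\end{equation}
Suppose so, and let $q(s,\eta)$ be the function given by (2). Fix the positions $a$ of the $b-1$ CC just after the absorption of $K$ at time $s$. They arise in exactly two ways: by a right exit from some $\eta=(y,K)$, or by a left exit from $\sigma_s\eta$. Both parametrisations are translations. Hence
\begin{equation}\label{eq:flux}
\P(T\in ds,\ K\text{ absorbed},\ A_T\in da\mid\gamma)=c\,\big[q(s,\eta)+1-q(s,\sigma_s\eta)\big]\,ds\,da .
\end{equation}

\paragraph{(C) Sufficiency.}
Assume (M). We show by induction that all epochs start uniformly.

Consider an epoch that does. While it lasts, $(\Gamma_s,A_s)$ carries the same information as $(\gamma,\eta,X_s)$, and $\cN_s$ is a function of $(s,\gamma,\eta)$. So (M) gives condition (2), with $q(s,\sigma_s\eta)=q(s,\eta)$. Thus \eqref{eq:bulk} holds, also at $s=m_i$, and the bracket in \eqref{eq:flux} equals $1$. The positions are therefore uniform given the genealogy, both during the epoch and just after the collision. Integrating over $a$, the survival probability is $cR_s^{b-1}$, and $K$ is absorbed with density $cR_s^{b-2}$. The absorption rate is thus $1/R_s$.

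Now consider an arrival, when $b$ CC have uniform positions given the genealogy. The new point falls in the class $J$ with probability $w_J$, whatever the positions. On the event that it falls in the free space, the $b+1$ positions have constant density $R_t^{1-b}$. In both cases the positions remain uniform given the genealogy.

The first arrival is uniform, so the induction is complete, and the law of $(\Gamma_t,A_t)$ is the one described in the theorem. The RDCS satisfies (M), so (U) follows.

\paragraph{(D) Necessity.}
Assume (U). For the RDCS, \eqref{eq:bulk} holds by (C). For fixed $s$ it is a property of the law of $(\Gamma_s,A_s)$. So it holds for our process at all rational $s\in[\tau,m_i)$, and by right-continuity at all $s\in[\tau,m_i)$.

Every epoch therefore starts uniformly and satisfies (1), so the mean speed is a function $q(s,\eta)$ that does not involve $X_s$. The genealogy has the RDCS law and the next epoch also starts uniformly, so the left side of \eqref{eq:flux} is the same as for the RDCS. Consequently
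\begin{equation}\label{eq:hop}
q(s,\sigma_s\eta)=q(s,\eta)\qquad\text{for almost every }(s,\eta).
\end{equation}
Parametrise $\cY_s$ by the necklace, the class $K$, and $y_K\in\cC$. Iterating \eqref{eq:hop} $b-1$ times shows that $q$ is invariant under $y_K\mapsto y_K-w(s)$. For almost every $s$ this rotation is irrational, hence ergodic, so $q$ does not depend on $y_K$. By \eqref{eq:hop} again, it does not depend on $K$. This is (M), and Theorem \ref{theo:crit} is proved. \qed

\paragraph{(E) Valid models.}
Fix an instant $t$ and a partition $\pi$. Call $u_{\min J}$ the anchor of $J\in\pi$. Let $\zeta$ consist of the seeds and of the differences $u_j-u_{\min J}$, for $j\in J\in\pi$. Given $\zeta$, the anchors are independent and uniform.

Take a realisation with $\Pi_t=\pi$. Rotate the arrival points of each class by its own angle, in such a way that the rotated CC of $O_t$ remain disjoint. By induction on $j$, no $\beta_j$ changes up to the instant $t$. Indeed, the CC of $O^{(j)}$ that belong to the class of $j$ move together with $u_j$. The others avoid the active CC both before and after the rotation.

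So, given $\zeta$, the event $\{\Pi_t=\pi\}$ is either empty or the event that certain arcs, rigidly attached to the anchors, are disjoint. On this event, $\Gamma_t$ and $v_t$ are functions of $\zeta$. Hence $A_t$ is uniform on $\cA_t$ given $(\Gamma_t,v_t)$, and $\E[v_t\mid\Gamma_t,A_t]=\E[v_t\mid\Gamma_t]$. This proves Proposition \ref{pro:valid}. \qed

\paragraph{(F) Feedback policies.}
The lengths of the CC are functions of $t$ and $\Gamma_t$, so (ii) implies (M), and hence (i).

Assume (i). Fix $b\ge1$ and masses $m_0,\dots,m_{b-2}$ with distinct subset sums, and follow the dispersion of one more mass, labelled $b-1$. Stopping it at time $s$ amounts to giving it weight $s$. For all but finitely many $s$, the lengths of the CC determine their labels. So \eqref{eq:dens} holds for these $s$, and for all $s$ by right-continuity.

First take the partition into singletons. Its density is $1$ at all times, which gives condition (1) of Lemma \ref{lem:walls}. Thus $p$ is almost everywhere independent of $X$. Since $p$ is continuous and our choices of masses are dense, $p$ does not depend on $X$ for any configuration, with any number of CC. For $b\ge2$ singletons, write $p=q(s,\eta)$, a continuous function.

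Next take the partition whose only non-singleton class is $\{j,b-1\}$. It is entered at time $0$ with density $m_j$. By the computation of \eqref{eq:flux}, it is entered at a time $z>0$ and at positions $a$ with density $1+\Delta(z,a)$, where
\[\Delta(z,a)=q(z,\eta)-q(z,\sigma_z\eta).\]
The subsequent flow preserves Lebesgue measure, because in each environment it translates the left endpoint of the active CC. Each trajectory $(a_z)$ of this flow can be followed backwards to time $0$, since the active CC then shrinks. The density at time $s$ at the point $a_s$ is therefore
\[m_j+s+\int_0^s\Delta(z,a_z)\,dz .\]
By \eqref{eq:dens} it equals $m_j+s$. By continuity the integral vanishes for every trajectory and every $s$, so $\Delta=0$. This is \eqref{eq:hop}, and the argument of (D) gives (ii) for our masses and irrational $s$. Continuity extends it to all lengths, which proves Theorem \ref{theo:feed}. \qed

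\section{Discrete dispersion models of finite range}\label{sec:disc}

The masses are now unit cars. Each carries an independent mark, uniform on $[0,1]$, which allows for random decisions. A \emph{block} is a maximal interval of occupied sites.

\begin{defi}
Let $r\ge1$. A \emph{rule of range $r$} on $\Z$ acts as follows. A car that arrives at a free site parks there. A car that arrives at a site $x$ of a block $[a,b]$ parks at a free site of the \emph{window} $[a-r,b+r]$. Its displacement is a measurable function of its mark and of the occupation of the window, seen from $x$.
\end{defi}

On $\Z/n\Z$, the arrival sites are independent and uniform, and the rule is applied to the periodic lift of the configuration. Rules of range $1$ are local in the sense of \cite{MV,Na}. The \emph{classical} rule, which always chooses $b+1$, is one of them.

Exact universality fails from range $2$ on. For example, let the car choose $b+1$, except when this would join two blocks and $a-1$ would not, in which case it chooses $a-1$. For large $n$, three cars then form a single block with probability $14/n^2$, against $16/n^2$ for the classical rule.

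\subsection{Main universality result for rules of finite range}

Fix $\lambda>0$, and park $t_n(\lambda)=\lfloor n-\lambda\sqrt n\rfloor$ cars on $\Z/n\Z$. Let $F_n\subset\cC$ be the set of points $x/n$ such that $x$ is free, and let $\nu_n$ be the uniform probability measure on $F_n$.

Let $\mathsf e$ be a normalised Brownian excursion. Consider the probability measure on $[0,1]$ with distribution function
\[x\longmapsto\lambda^{-1}\max_{y\le x}(\lambda y-\mathsf e_y).\]
Project it on $\cC$, rotate it by an independent uniform angle, and call the result $\nu^\lambda$.

\begin{theo}\label{theo:range}
Consider any rule of finite range.
\begin{itemize}
\item[(i)] $\nu_n$ converges in distribution to $\nu^\lambda$, for the weak topology.
\item[(ii)] Suppose in addition that, for some $\kappa>0$, a displaced car always takes the first free site on its right with probability at least $\kappa$. Then $(\nu_n,F_n)$ converges in distribution to $(\nu^\lambda,\operatorname{supp}\nu^\lambda)$, with the Hausdorff topology on the second coordinate. In particular, for each $j$, the lengths of the $j$ largest blocks, divided by $n$, converge in distribution to the $j$ largest excursion lengths of $x\mapsto\mathsf e_x-\lambda x$ above its running minimum.
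\end{itemize}
\end{theo}

We use two known facts about the limit.
\begin{itemize}
\item[(K1)] Statement (i) holds for the classical rule. Indeed, place the origin at the last site to be filled. The number of arrivals in the first $nx$ sites, minus $nx$, divided by $\sqrt n$, converges as a process to $\mathsf e_x-\lambda x$ \cite{CL} (see also \cite{BrMa} and \cite[Section 3.2]{MV}). Free sites are the times of new minima of this path.
\item[(K2)] The support of $\nu^\lambda$ has Lebesgue measure zero, and its gaps are the rotated excursion intervals. A gap picked with probability proportional to its length has length distributed as $Y_\lambda=Z^2/(\lambda^2+Z^2)$, where $Z$ is standard normal \cite{AP,Be,CL}.
\end{itemize}

\section{Asymptotics: proof of Theorem \ref{theo:range}}\label{sec:asy}

A run of $r$ sites that stay free separates the dynamics into independent parts. We first show that the difference between the rule and the classical one is encoded by the cycles that contain no such run. We then show that these cycles are rare, which is the main step. The letter $C$ denotes constants that depend only on $r$.

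\subsection{Cuts and a factorisation}

A \emph{word} of length $\ell$ is a finite set of cars, each with a site in $\{1,\dots,\ell\}$, an arrival time in $[0,1]$, and a mark. We take a Poisson word, with rate $1$ at each site. Let $H_\ell$ be $\ell$ minus the number of cars, and let $\varpi(\ell,h)=\P(H_\ell=h)$. For $0\le h\le\ell$,
\begin{equation}\label{eq:poi}
\varpi(\ell,h)=\frac{e^{-\ell}\ell^\ell}{\ell!}\prod_{i=0}^{h-1}\Big(1-\frac i\ell\Big)\le\ell^{-1/2}e^{-h(h-1)/(2\ell)} .
\end{equation}
When $H_\ell\ge1$, run the word on $\Z/\ell\Z$. A \emph{hole} is a site that is still free at the end. A site $x$ is a \emph{cut} if $x-r+1,\dots,x$ are all holes. When $H_\ell\le0$, there are no holes and no cuts by convention.

A word is \emph{closed} if, when it is run on an otherwise empty $\Z$, all its cars park in $[1,\ell-r]$.

\begin{lem}\label{lem:cut}
Let $x_0<\dots<x_k=x_0+\ell$, with $k\ge1$. All the $x_i$ are cuts if and only if the words carried by the arcs $(x_{i-1},x_i]$ are all closed. The final configuration is then the concatenation of theirs.
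\end{lem}
\begin{proof}
Run the cycle and the $k$ separate words simultaneously. Say that a car arriving in $(x_{i-1},x_i]$ \emph{fails} if it does not park in $(x_{i-1},x_i-r]$. Before the first failure, the $r$ sites on each side of this interval are free in both runs. So each car, up to and including the first failing one, sees the same window and makes the same move in both. That first failing car parks in some $(x_j-r,x_j]$, which makes both statements false. If no car fails, both are true.
\end{proof}

For $\ell,h\ge1$, put
\[U(\ell,h)=\P(H_\ell=h,\ 0\text{ is a cut}),\quad U_0(\ell,h)=\frac h\ell\varpi(\ell,h),\quad D(\ell,h)=\frac1\ell\P(H_\ell=h,\text{ no cut}).\]
Set $U(0,0)=U_0(0,0)=1$, and all other values to $0$. We view these arrays as formal power series in two variables, so that products are convolutions. By invariance under rotation, $U_0(\ell,h)=\P(H_\ell=h,\ 0\text{ is a hole})$ for every rule. Hence $U\le U_0$, with equality for $r=1$.

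\begin{lem}\label{lem:fact}
We have $U=U_0\,e^{-D}$.
\end{lem}
\begin{proof}
Let $W(\ell,h)=\P(H_\ell=h,\ 0\text{ is the only cut})$. In a concatenation of closed words, a site is a cut if and only if it is a cut of its own word run on its own cycle. By Lemma \ref{lem:cut}, independence and invariance under rotation,
\[W^j(\ell,h)=\P(H_\ell=h,\ 0\text{ is a cut, exactly $j$ cuts})=\frac j\ell\,\P(H_\ell=h,\text{ exactly $j$ cuts}).\]
So $U=1/(1-W)$, and $\log U=\sum_jW^j/j$ has coefficients $\varpi(\ell,h)/\ell-D(\ell,h)$ for $\ell,h\ge1$. For the classical rule with $r=1$, this shows that $\log U_0$ has coefficients $\varpi(\ell,h)/\ell$.
\end{proof}

\subsection{Cycles without a cut are rare}

\begin{pro}\label{pro:rare}
We have $\P(H_\ell\ge1,\text{ no cut})\le C\ell^{-1/(100r)}$. Consequently, $\sum_{\ell,h}D(\ell,h)<\infty$.
\end{pro}

We may assume that $\ell$ is large. Let $d=50r$, and let $Q$ be the smallest power of $4$ such that $Q^d>\ell$. Put
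\[L=2Q^2,\qquad\delta=Q^{-11}.\]
A hole $x$ is \emph{good} if:
\begin{itemize}
\item[(G1)] each of the arcs $[x-L,x-2r]$ and $[x+2r,x+L]$ contains a hole,
\item[(G2)] the times of the cars arriving in $[x-L,x+L]$, together with the time $1$, are pairwise more than $\delta$ apart.
\end{itemize}

\begin{lem}\label{lem:good}
Outside an event of probability $O(1/Q)$, if $H_\ell\ge\sqrt{\ell/Q}$, then at least half of the holes are good.
\end{lem}
\begin{proof}
Let $S(x)$ be the number of arrivals in $\{1,\dots,x\}$, minus $x$. Extend it beyond $\ell$ by independent steps. It is a centred random walk with variance $1$.

Let $1\le x<y\le\ell$ be holes. Consider a car that arrives in $(x,y]$ and parks outside, or conversely. It parks at distance less than $r$ from $x$ or $y$, because its block contains neither point. There are at most $4r$ such cars, so
\begin{equation}\label{eq:mono}
|S(y)-S(x)|\le\#\{\text{holes in }(x,y]\}+4r .
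\end{equation}

We use \cite[Proposition 2.7]{ABP}, which states the following. There is a constant $\gamma_0$ such that, for $M$ large, with probability at least $1-2^{-M-1}$, the next bound holds for all $k\le m\le M$, all intervals $[a4^m,(a+1)4^m)\subset[0,4^M)$, and all strips $[a'2^{m-k},(a'+1)2^{m-k})$, with $a,a'$ integers. Among the $4^k$ consecutive subintervals of length $4^{m-k}$, at most $\gamma_0M2^k$ contain a time at which $S$ is in the strip. We take $4^M=Q^d$, and work on this event. The induction that follows is adapted from \cite[Proposition 2.11]{ABP}.

Call $[aQ^j,(a+1)Q^j)$ an interval of level $j$. Let $N_j$ be the number of those that contain a hole of $\{1,\dots,\ell\}$. Suppose that an interval of level $j+1$ contains $h'$ holes. By \eqref{eq:mono}, the values of $S$ at these holes meet at most $(h'+4r)Q^{-j/2}+2$ strips of height $Q^{j/2}$. Summing over the intervals gives
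\[N_j\le\gamma_0M\sqrt Q\,\big(H_\ell\,Q^{-j/2}+(4r+2)N_{j+1}\big).\]
Since $N_d\le1$ and $Q^{d/2}\le C\sqrt\ell$, downward induction yields
\begin{equation}\label{eq:cover}
Q^{j/2}N_j\le C(\log\ell)^d\big(\sqrt Q\,H_\ell+\sqrt\ell\big),\qquad0\le j\le d .
\end{equation}

If $x$ is a hole and $[x+2r,x+L]$ contains none, then the last hole of $[x,x+2r)$ is followed by at least $Q^2$ occupied sites. Holes with this last property lie in distinct intervals of level $2$. The left side is symmetric, so at most $4rN_2$ holes violate (G1).

A given site violates (G2) with probability at most $CL^2\delta\le CQ^{-7}$. These events are independent for sites at mutual cyclic distance more than $2L$. If an interval of level $6$ contains more than $(4L+1)(d+1)$ violating sites, then $d+1$ of them are so separated. The probability that this happens in some interval is at most $Q^d(CQ^6Q^{-7})^{d+1}=O(1/Q)$. Otherwise, at most $CQ^2N_6$ holes violate (G2).

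By \eqref{eq:cover}, the number of holes that are not good is at most
\[C(\log\ell)^d\big(H_\ell/\sqrt Q+\sqrt\ell/Q\big).\]
For $H_\ell\ge\sqrt{\ell/Q}$ and $\ell$ large, this is at most $H_\ell/2$.
\end{proof}

\begin{lem}\label{lem:surgery}
Let $G$ be the event that $0$ is a good hole and that there is no cut. Then $\P(G)\le C\delta^{-2r}/\ell$.
\end{lem}
\begin{proof}
We open the cycle at $0$, and add a few cars so that each end sees what it saw before the opening.

\emph{Construction.} Take a word in $G$. Its cars arrive in $[1,\ell-1]$. In the periodic lift, their windows and parking sites lie in $B=[1-r,\ell-1+r]$. Call a site of $B$ \emph{doubled} if it is congruent modulo $\ell$ to another site of $B$, its twin. The doubled sites are those at distance less than $r$ from $0$ or $\ell$.

Whenever a car with time $z$ parks at a doubled site, add an extra car arriving at the twin site, with any time in $(z,z+\delta)$ and any mark. Call such a set of extra cars \emph{admissible}. It consists of at most $2r$ cars, at distinct sites that are determined by the word.

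\emph{The augmented word reproduces the cycle.} Run it on an empty $\Z$. Call an original car \emph{near} if it arrives within cyclic distance $L$ of $0$. By (G1), the arrival site and window of any other original car lie in $[r+1,\ell-r-1]$, which contains no doubled site. So only near cars give rise to extra cars. By (G2), each extra car arrives before the next near car, and before time $1$.

By induction in time, the line therefore agrees with the periodic lift on the undoubled sites of $B$ at all times, and on all of $B$ whenever a near car arrives. Each original car makes the same move as on the cycle, and each extra car finds its site free. The final configuration is the restriction to $B$ of the periodic lift.

Append $r$ sites without arrivals on the right of $B$. This gives a closed word of length $\ell'=\ell+3r-1$, so its last site is a cut of $\Z/\ell'\Z$. The original cycle has no cut, so $B$ contains no $r$ consecutive holes. Every such run in the new cycle thus meets the appended sites. The new word therefore belongs to the event $G'$ that the last site is a cut and that there are at most $2r$ cuts. By invariance under rotation, $\P(G')\le2r/\ell'$.

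\emph{Counting.} Let $\omega$ be a Poisson word on these $\ell'$ sites. Let $\widetilde G$ be the event that it has no car outside $[1,\ell]$ and that its restriction to $[1,\ell]$ is in $G$. Then $\P(\widetilde G)\ge e^{-3r}\P(G)$. Let $V$ be the number of subsets $\chi\subset\omega$ such that $\omega\setminus\chi\in\widetilde G$ and $\chi$ is admissible for $\omega\setminus\chi$.

Each extra car ranges over a set of intensity $\delta$. So the multivariate Mecke formula \cite[Theorem 4.4]{LP} gives $\E V\ge\delta^{2r}\P(\widetilde G)$. On the other hand, an extra car is the first to arrive at its site. Given $\omega$, the set $\chi$ is thus determined by its sites, which are among fewer than $4r$ doubled ones. Hence $V\le2^{4r}\mathbf 1_{G'}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:rare}]
By \eqref{eq:poi}, $\P(1\le H_\ell<\sqrt{\ell/Q})\le Q^{-1/2}$. By invariance under rotation and Lemma \ref{lem:surgery},
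\[\E[\#\text{good holes};\text{ no cut}]=\ell\,\P(G)\le CQ^{22r}.\]
Lemma \ref{lem:good} and Markov's inequality give
\[\P(H_\ell\ge1,\text{ no cut})\le Q^{-1/2}+C/Q+CQ^{22r}\sqrt{Q/\ell}.\]
Since $\sqrt\ell\ge(Q/4)^{25r}$ and $Q>\ell^{1/(50r)}$, this is at most $CQ^{-1/2}\le C\ell^{-1/(100r)}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:range}(i)}

Set $\theta=\exp(-\sum_{\ell,h}D(\ell,h))$. By Proposition \ref{pro:rare}, $\theta\in(0,1]$, and the coefficients of $e^{-D}$ are absolutely summable, with sum $\theta$.

\paragraph{(A) Comparison of $U$ and $U_0$.}
By \eqref{eq:poi}, for all fixed integers $a,b\ge0$ and all $x>0$,
\[\ell\,U_0\big(\ell-a,\lfloor x\sqrt\ell\rfloor-b\big)\longrightarrow xe^{-x^2/2}/\sqrt{2\pi}\qquad(\ell\to\infty),\]
with an integrable bound in $x$. Hence
\[\sum_jU_0(\ell,j)=O(\ell^{-1/2}),\qquad\sum_j\big|U_0(\ell-a,j-b)-U_0(\ell,j)\big|=o(\ell^{-1/2}).\]
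Summed over $\ell\le n$, the second expression is $o(\sqrt n)$ for each $(a,b)$, and $O(\sqrt n)$ uniformly in $(a,b)$. Lemma \ref{lem:fact} and dominated convergence give
\begin{equation}\label{eq:L1}
\sum_{\ell\le n}\sum_j\big|U(\ell,j)-\theta U_0(\ell,j)\big|=o(\sqrt n).
\end{equation}
We also note from \eqref{eq:poi} that $U_0(\ell,j)\le C/j^2$ for all $\ell,j\ge1$.

\paragraph{(B) Sampling holes.}
Let $h=n-t_n(\lambda)$. From now on, $\P$ is the Poisson model on $\Z/n\Z$ conditioned on $H_n=h$, which is the model of the theorem. Write $\P_0$ for the classical rule.

Fix $k\ge2$, and draw $k$ independent uniform holes $X_1,\dots,X_k$. If they are distinct, they divide the cycle into arcs of the form $(x,x']$, with lengths $\ell_i$ and numbers of holes $h_i$. Prescribe the sites and the numbers $h_i$. By Lemma \ref{lem:cut}, the probability that they occur and that all the $X_i$ are cuts is
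\begin{equation}\label{eq:sample}
\frac1{h^k\varpi(n,h)}\prod_{i=1}^kU(\ell_i,h_i).
\end{equation}
Under $\P_0$, the probability that they occur is the same expression with $U_0$ in place of $U$.

Let $\ell'$ and $h'$ be the length and the number of holes of $(X_1,X_2]$. The variable $h'$ is uniform on $\{0,\dots,h-1\}$. For $\varepsilon>0$, separating the case $h'>(1-\varepsilon)h$ gives
\[\E_0\Big[\Big|\frac U{U_0}(\ell',h')-\theta\Big|;\,X_1\ne X_2\Big]\le\varepsilon+\frac n{h^2\varpi(n,h)}\,\frac C{(\varepsilon h)^2}\sum_{\ell\le n}\sum_j|U-\theta U_0|(\ell,j).\]
Since $h\sim\lambda\sqrt n$ and $\varpi(n,h)$ has order $n^{-1/2}$, the last term tends to $0$ by \eqref{eq:L1}. So the left side tends to $0$.

Each of the $k$ arcs has the form $(X_a,X_b]$, the ratios $U/U_0$ lie in $[0,1]$, and two samples coincide with probability $O(1/h)$. Thus \eqref{eq:sample} implies
\begin{equation}\label{eq:compare}
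\E[\varphi;\text{ all the $X_i$ are cuts}]-\theta^k\,\E_0[\varphi]\longrightarrow0,
\end{equation}
uniformly over functions $\varphi$ of the sampled sites and the hole counts such that $|\varphi|\le1$.

\paragraph{(C) From cuts to holes.}
Number the holes $z_1<\dots<z_h$ in $\{1,\dots,n\}$, and define two measures on $\cC$:
\[\mu_n=\frac1{\theta h}\sum_{j:\ z_j\text{ is a cut}}\delta_{z_j/n},\qquad\rho_n=\frac1{\theta h}\sum_{j:\ z_j\text{ is a cut}}\delta_{j/h}.\]
Apply \eqref{eq:compare} with $k=2$ and $\varphi=e^{2\pi\mathrm i mh'/h}$. The Fourier coefficients of $\rho_n$ satisfy $\E|\widehat\rho_n(m)|^2\to\mathbf 1_{m=0}$ for every $m\in\Z$. With $k=4$ and $\varphi=1$, we get $\E[\widehat\rho_n(0)^4]\to1$.

So $\rho_n$ converges in probability to Lebesgue measure, and hence uniformly over arcs. The holes in an arc of the cycle have cyclically consecutive indices. It follows that $\sup_J|\mu_n(J)-\nu_n(J)|\to0$ in probability, where $J$ ranges over arcs.

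Let $f$ be continuous on $\cC$, and apply \eqref{eq:compare} with $\varphi=\prod_if(X_i/n)$. This gives
\[\E\big[\mu_n(f)^k\big]-\E_0\big[\nu_n(f)^k\big]\longrightarrow0,\qquad k\ge2.\]
Both $\mu_n$ and $\nu_n$ have mass at most $1/\theta$, so we may replace $\mu_n$ by $\nu_n$. The first moments of $\nu_n(f)$ under $\P$ and $\P_0$ are equal, by invariance under rotation. By (K1) and the method of moments, $\nu_n(f)$ converges in distribution to $\nu^\lambda(f)$ for every $f$, which proves (i). \qed

\subsection{Proof of Theorem \ref{theo:range}(ii)}

The pair $(\nu_n,F_n)$ takes values in a compact space. Let $(\nu,F)$ be a subsequential limit in distribution. Then $\nu$ has the law of $\nu^\lambda$, and $F\supset\operatorname{supp}\nu$.

Let $J$ be an open arc with $|J|<1$. For small $\varepsilon>0$, let $J_\varepsilon$ be its closure, extended by $\varepsilon$ on the left. About $\varepsilon\sqrt n$ cars arrive between the times $t_n(\lambda+\varepsilon)$ and $t_n(\lambda)$. As long as $J$ contains a free site, a car arriving in the added part parks in $J_\varepsilon$ with probability at least $\kappa$.

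Compare with a binomial variable. With probability tending to $1$, either $J$ is full at the end, or at least $\kappa\varepsilon^2\sqrt n/2$ sites of $J_\varepsilon$ were free at time $t_n(\lambda+\varepsilon)$. Statement (i) at $\lambda+\varepsilon$ and the portmanteau theorem then give
\[\liminf_n\P(F_n\cap J=\emptyset)\ge\P\big(\nu^{\lambda+\varepsilon}(J_\varepsilon)=0\big)=\E\Big(1-\frac{|J|+\varepsilon}{Y_{\lambda+\varepsilon}}\Big)_+ .\]
The equality follows from (K2) and the uniform rotation. As $\varepsilon\to0$, the right side tends to $\P(\nu(J)=0)$.

Avoiding an open set is a closed condition for the Hausdorff topology, so $\P(F\cap J=\emptyset)\ge\P(\nu(J)=0)$. The first event is contained in the second, so they coincide almost surely. Taking all arcs with rational endpoints gives $F=\operatorname{supp}\nu$. Finally, the length of the $j$th largest gap is a continuous function of a closed set, which gives the convergence of the blocks. \qed

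\section*{Conclusion}

Locality and invariance under rotation matter for exact universality only through their consequence (M). For the scaling limit of the free places, any finite range of vision and of jumping is allowed.

Two questions are not settled here. We do not know whether the extra hypothesis in Theorem \ref{theo:range}(ii) can be removed. Its only role is to exclude a negligible set of holes that would split a macroscopic block. Also, Theorem \ref{theo:range} treats unit masses only, and it is natural to ask for an analogue for the random masses of \cite{BeMi}.

\appendix
\section{Table of notation}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Notation&Meaning&Section\\\hline
$O_t$, $I_t$, $v_t$&occupied set, active CC, right speed&\ref{sec:def}\\
$\Pi_t$, $\Gamma_t$&partition of the labels, genealogy&\ref{sec:def}\\
$A_t$, $\cA_t$, $\cN_t$&positions, set of possible positions, necklace&\ref{sec:def}\\
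$\eta$, $\sigma_s$&environment, hop&\ref{sec:proofs}\\
$F_n$, $\nu_n$, $\nu^\lambda$&free places, their empirical measure, its limit&\ref{sec:disc}\\
$U$, $U_0$, $D$&series for a cut at $0$, a hole at $0$, no cut&\ref{sec:asy}\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AP} D. Aldous and J. Pitman. The standard additive coalescent. \emph{Ann. Probab.} 26, 1998.
\bibitem{ABP} O. Angel, R. Balka and Y. Peres. Increasing subsequences of random walks. \emph{Math. Proc. Cambridge Philos. Soc.} 163, 2017. Numbering as in arXiv:1407.2860.
\bibitem{Be} J. Bertoin. A fragmentation process connected to Brownian motion. \emph{Probab. Theory Related Fields} 117, 2000.
\bibitem{BeMi} J. Bertoin and G. Miermont. Asymptotics in Knuth's parking problem for caravans. \emph{Random Structures Algorithms} 29, 2006.
\bibitem{BrMa} N. Broutin and J.-F. Marckert. A new encoding of coalescent processes: applications to the additive and multiplicative cases. \emph{Probab. Theory Related Fields} 166, 2016.
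\bibitem{CL} P. Chassaing and G. Louchard. Phase transition for parking blocks, Brownian excursion and coalescence. \emph{Random Structures Algorithms} 21, 2002.
\bibitem{Gy} I. Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71, 1986.
\bibitem{KW} A. G. Konheim and B. Weiss. An occupancy discipline and applications. \emph{SIAM J. Appl. Math.} 14, 1966.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MV} J.-F. Marckert and Z. Varin. Dispersion models on a circle: universal properties and asymptotic results. arXiv:2507.00737, 2025.
\bibitem{Na} P. Nadeau. Bilateral parking procedures. arXiv:2602.17210, 2026.
\bibitem{RRH} M. T. Rahat, M. R. S. Riad and M. M. Hasan. Exact and asymptotic analysis of greedy online facility assignment on cycle metrics. arXiv:2610.15776, 2026.
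\bibitem{Sp} F. Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82, 1956.
\bibitem{Va} Z. Varin. The golf model on $\Z/n\Z$ and on $\Z$. arXiv:2401.13380, 2024.
\end{thebibliography}
\end{document}
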